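# Sum Rules for Charge Symmetry Breaking in Σ Decay

Claude

*Autonomous unpublished manuscript*

**Abstract**

At lowest order in SU(3) breaking, the charge asymmetry of the decays $\Sigma^\pm\to\Lambda e^\pm\nu$ is due to $\Lambda$–$\Sigma^0$ mixing and is about 6%. We show that two sum rules fix the whole of the next order in the quark masses, including the part not due to mixing, with no model and no free parameter. The leading chiral loop corrections to both sum rules are finite, and we obtain them in closed form. The asymmetry is $(7.6\pm0.6\pm1.0)\%$ in favor of the $\Sigma^+$, where the second error is an estimate of omitted orders. The ratio of rates is $\Gamma(\Sigma^-)/\Gamma(\Sigma^+)=1.55\pm0.02$.

---

The BESIII Collaboration$^1$ has recently measured the branching fraction of $\Sigma^+\to\Lambda e^+\nu_e$ and compared it with that of $\Sigma^-\to\Lambda e^-\bar\nu_e$ in a search for second-class currents. A precise version of this test requires the charge asymmetry of the Standard Model itself. Karl$^2$ and Henley and Miller$^3$ obtained about 6% from $\Lambda$–$\Sigma^0$ mixing. Later work has concentrated on the mixing angle. The Dalitz–von Hippel mass formula$^4$ gives $0.015(1)$, and lattice calculations give $0.006(3)$ in pure QCD$^5$ and $0.017(6)$ with electromagnetism.$^6$

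The angle alone determines the asymmetry only at lowest order. At the next order the quark mass difference also changes the decay amplitudes directly. Henley and Miller estimated this effect in quark models, with results ranging from negligible to 1.2%. We show that it can instead be read off from four measured strangeness-changing decays. We also show that the correction of the same order to the Dalitz–von Hippel formula is fixed by the violation of the Gell-Mann–Okubo formula.

Let $g_\pm$ be the axial couplings of the two decays, $\Delta_\pm=M_{\Sigma^\pm}-M_\Lambda$, and $\beta_\pm=\Delta_\pm/M_{\Sigma^\pm}$. The standard expression for the rate is$^7$

$$\Gamma_\pm=\frac{G_F^2|V_{ud}|^2\Delta_\pm^5\,g_\pm^2}{20\pi^3}\left[1-\frac32\beta_\pm+\frac47\beta_\pm^2+\frac4{21}\beta_\pm^2\frac{f_2^2}{g_\pm^2}+\frac{40}{21}\frac{\Delta_\pm^2}{M_A^2}\right].\tag{1}$$

We take a dipole mass $M_A=1.05$ GeV, and $f_2/g=2.4$ from the $\Sigma^0\Lambda$ transition moment. The vector coupling $f_1$ vanishes in the isospin limit and is negligible here. The weak-electricity term $-\frac43\beta g_2/g$ is included in the error below.

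There is no final-state Coulomb interaction. The model-independent radiative correction$^8$ depends on the energy release through $-(3\alpha/2\pi)\ln\Delta_\pm$, and the short-distance factor 1.02 is common to both decays. The measured masses$^9$ then give

$$R\equiv\frac{\Gamma_-}{\Gamma_+}=(1.671\pm0.009)\,e^{-\mathcal A},\qquad \mathcal A\equiv 2\ln\frac{g_+}{g_-}.\tag{2}$$

BESIII finds $R=1.06\pm0.28$.

To calculate $\mathcal A$ we define

$$\hat m=\tfrac12(m_u+m_d),\qquad s=m_s-\hat m,\qquad r=\frac{m_d-m_u}{s},\tag{3}$$

and let $\lambda$ denote $s$ in units of a hadronic scale. We work to first order in isospin breaking. Our one dynamical assumption is the usual one:$^{10}$ the octet mass and current matrices can be expanded in the traceless part $\delta m$ of the quark mass matrix, at fixed mean quark mass. The mesons are massive at the expansion point, so the expansion has no chiral singularities. The known mixing terms in $\mathcal A$ are of order $r$ and $\alpha/\lambda$. We shall find all terms of order $r\lambda$, leaving a remainder $O(r\lambda^2,\alpha)$.

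Mixing must first be separated from other effects. Let $P$ project on the eight exact octet states at rest with spin up, and let $P_0$ be the same projector at $\delta m=0$. The isometry $W=PP_0(P_0PP_0)^{-1/2}$ maps one space onto the other and is SU(3) covariant. It contains every change of the wave functions, including admixtures of other multiplets. Pulled back by $W$, the Hamiltonian and the axial charge $\int\bar qX\gamma^3\gamma_5q$ become covariant $8\times8$ matrices $M$ and $G(X)$.

We label the flavors $u,d,s$ by $1,2,3$ and represent baryons by traceless matrices. In terms of the matrix units $E_{ij}$,

$$\Sigma^+=E_{12},\quad\Sigma^-=E_{21},\quad p=E_{13},\quad n=E_{23},\quad\Xi^-=E_{31},\quad\Xi^0=E_{32}.$$

The two central states are diagonal matrices $h$, with basis $h_\Lambda=(1,1,-2)/\sqrt6$ and $h_\Sigma=(1,-1,0)/\sqrt2$. The physical $\Lambda$ is

$$\Lambda=h_\Lambda-\theta h_\Sigma,\qquad\theta=\frac{M_{\Sigma\Lambda}}{M_{\Sigma^0}-M_\Lambda},\qquad M_{\Sigma\Lambda}=\langle h_\Sigma|M|h_\Lambda\rangle.\tag{4}$$

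Consider first the direct effect, with electromagnetism switched off. The amplitude from an outer state to a central state is linear in $h$, so it can always be written as

$$\langle h|G(E_{ji})|E_{ij}\rangle=D_{ij}(h_i+h_j)+F_{ij}(h_j-h_i).\tag{5}$$

The coefficients are real by time reversal, and they reduce to the usual $D$ and $F$ in the SU(3) limit. Let $D_\Sigma$ and $F_\Sigma$ be the values of $D_{12}$ and $F_{12}$ in the isospin limit. Equations (4) and (5) give

$$g_+=\sqrt{\tfrac23}\,D_{12}+\sqrt2\,\theta F_\Sigma,\qquad g_-=\sqrt{\tfrac23}\,D_{21}-\sqrt2\,\theta F_\Sigma,$$

and hence

$$\mathcal A=\frac{4\sqrt3\,F_\Sigma\,\theta+2(D_{12}-D_{21})}{D_\Sigma}.\tag{6}$$

QCD distinguishes flavors only by their masses. All six $D_{ij}$ are therefore values of a single function, $D_{ij}=\mathcal D(\delta m_i,\delta m_j,\delta m_k)$, where $k$ is the third flavor. On the plane $x+y+z=0$, its antisymmetric part has the expansion

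$$\mathcal D(x,y,z)-\mathcal D(y,x,z)=(y-x)\left[c_1+c_2z+O(\lambda^2)\right].\tag{7}$$

For the pair $\Sigma^+,\Sigma^-$ we have $y-x=rs$ and $z=2s/3$. For the pair $p,\Xi^-$ in the isospin limit we have $y-x=s$ and $z=-s/3$. The same constant $c_1$ governs both pairs, so

$$D_{12}-D_{21}=r\,u+O(r\lambda^2),\qquad u\equiv D_{13}-D_{31}.\tag{8}$$

The quantity $u$ is measured. By the Ademollo–Gatto theorem,$^{11}$ the vector amplitude corresponding to Eq. (5) is $h_j-h_i$ up to second order. Dividing by it and using isospin, we find the ratios $g_1/f_1$ for $\Lambda\to p$, $\Sigma^-\to n$, $\Xi^-\to\Lambda$ and $\Xi^0\to\Sigma^+$:

$$g_{\Lambda p}=F_{13}+\tfrac13D_{13},\quad g_{\Sigma n}=F_{13}-D_{13},\quad g_{\Xi\Lambda}=F_{31}-\tfrac13D_{31},\quad g_{\Xi\Sigma}=F_{31}+D_{31}.$$

Eliminating $F_{13}$ and $F_{31}$ gives the first sum rule,

$$\boxed{D_{12}-D_{21}=\tfrac34\,r\,\big(g_{\Lambda p}-g_{\Sigma n}+g_{\Xi\Lambda}-g_{\Xi\Sigma}\big)+O(r\lambda^2).}\tag{9}$$

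We next need $\theta$ to the same accuracy. The denominator in Eq. (4) is of order $\lambda$, so $M$ is required through second order in $\delta m$. The symmetric square of an octet is $\mathbf1+\mathbf8+\mathbf{27}$, and the $\mathbf{27}$ occurs once in $\mathbf8\otimes\mathbf8$. The most general mass matrix through this order is thus

$$\langle B|M|B\rangle=\mathrm{tr}(B^\dagger UB)+\mathrm{tr}(B^\dagger BV)+c\,|\mathrm{tr}(\delta m\,B)|^2,\tag{10}$$

with diagonal matrices $U$ and $V$. The state $E_{ij}$ has mass $U_i+V_j$. With $S_i=U_i+V_i$, the central states have

$$M_{\Sigma^0}=\frac{S_1+S_2}2,\qquad M_\Lambda=\frac{S_1+S_2+4S_3}6+\frac23cs^2,\qquad\sqrt3M_{\Sigma\Lambda}=\frac{S_1-S_2}2+crs^2.$$

It follows that $M_{\Sigma^0}-M_{\Sigma^+}-M_n+M_p=\frac12(S_1-S_2)$, and that

$$\Delta_{\rm GMO}\equiv\tfrac14(3M_\Lambda+M_\Sigma)-\tfrac12(M_N+M_\Xi)=\tfrac12cs^2.$$

Eliminating $S_1-S_2$ and $c$ gives the second sum rule,

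$$\boxed{\sqrt3\,M_{\Sigma\Lambda}=M_{\Sigma^0}-M_{\Sigma^+}-M_n+M_p+2r\,\Delta_{\rm GMO}+O(r\lambda^3,\alpha\lambda).}\tag{11}$$

Without the term $2r\Delta_{\rm GMO}$ this is the Dalitz–von Hippel formula.

Their $U$-spin argument$^4$ shows that physical masses may be used in Eq. (11). In the SU(3) limit, electromagnetism shifts $p$ and $\Sigma^+$ equally. It shifts $n$ and the central state $(0,1,-1)/\sqrt2$ by a common amount $t$, and the orthogonal state $(2,-1,-1)/\sqrt6$ by some $t'$. It therefore adds $\frac34(t'-t)$ to each side of Eq. (11).

Equations (6), (9) and (11) combine to give our main result,

$$\mathcal A=\frac{4F_\Sigma}{D_\Sigma}\,\frac{M_{\Sigma^0}-M_{\Sigma^+}-M_n+M_p+2r\Delta_{\rm GMO}}{M_{\Sigma^0}-M_\Lambda}+\frac{3r}{2D_\Sigma}\big(g_{\Lambda p}-g_{\Sigma n}+g_{\Xi\Lambda}-g_{\Xi\Sigma}\big)+O(r\lambda^2,\alpha).\tag{12}$$

Every quantity on the right is known:

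| Quantity | Value | Source |
|---|---|---|
| $M_{\Sigma^0}-M_{\Sigma^+}-M_n+M_p$ | $1.979(74)$ MeV | Ref. 9 |
| $M_{\Sigma^0}-M_\Lambda$ | $76.96$ MeV | Ref. 9 |
| $\Delta_{\rm GMO}$ | $6.45$ MeV | Ref. 9 |
| $g_{\Lambda p},\ g_{\Sigma n}$ | $0.718(15),\ -0.340(17)$ | Ref. 9 |
| $g_{\Xi\Lambda},\ g_{\Xi\Sigma}$ | $0.25(5),\ 1.22(5)$ | Ref. 9 |
| $1/r$ | $37(2)$ | lattice, Ref. 12 |
| $F_\Sigma$ | $0.44(2)$ | lattice, Ref. 13 |
| $D_\Sigma=\sqrt{3/2}\,g_-e^{\mathcal A/4}$ | $0.75(2)$ | Eq. (1), with $\Gamma_-=3.87(18)\times10^5\ {\rm s}^{-1}$ |

These values give $\theta=0.0175(6)$ and $u=0.066(56)$, where the errors are those of the inputs alone. The Dalitz–von Hippel term contributes 6.0% to $\mathcal A$, the Gell-Mann–Okubo term 1.1%, and the direct term $(0.5\pm0.4)\%$. The total is

$$\mathcal A=(7.6\pm0.6)\%.\tag{13}$$

The $\Sigma^+$ decay is the enhanced one. This agrees with Refs. 2 and 5, and is opposite to the sign displayed in Eq. (9) of the preprint of Ref. 3.

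The physical pion is light, so meson loops might spoil a low-order polynomial in the quark masses. We therefore calculate the leading chiral correction to each sum rule without expanding in $\delta m$. We use heavy-baryon chiral perturbation theory,$^{14}$ with couplings $D,F,C,H$, decay constant $f$, and decuplet–octet splitting $\delta$. The squared meson masses obey $3x_\eta=4x_K-x_\pi$ and $x_{K^0}-x_{K^+}=r(x_K-x_\pi)$.

With $\omega^2=k^2+x$, the self-energy integral is

$$\Phi(x,\delta)=\frac1{12\pi^2f^2}\int_0^\infty\frac{k^4\,dk}{\omega(\omega+\delta)}=\frac1{12\pi^2f^2}\left[(x-\delta^2)^{3/2}\arccos\frac\delta{\sqrt x}-\frac\delta4(3x-2\delta^2)\ln x\right].\tag{14}$$

We have dropped a polynomial of first degree in $x$, which contains all the divergences. For $x<\delta^2$ the first term in brackets is $(\delta^2-x)^{3/2}\,\mathrm{arccosh}(\delta/\sqrt x)$. The corrections to the current with $n=0,1,2$ decuplet propagators involve

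$$I_0=\frac{x\ln x}{(4\pi f)^2},\qquad I_1=\frac{\Phi(x,0)-\Phi(x,\delta)}\delta,\qquad I_2=-\frac{\partial\Phi}{\partial\delta}.$$

Only kaon loops need to be evaluated. A loop function of first degree in $x$ gives a contribution of first degree in the quark masses. Such a contribution satisfies both sum rules, as do the counterterms of this order. We may therefore subtract from each loop function the straight line through its values at $x_\pi$ and $x_\eta$, and we mark the result with a tilde. The $\pi$ and $\eta$ masses do not shift at first order in $r$. The subtraction thus removes all pion and $\eta$ loops, including those with $\pi^0$–$\eta$ mixing, and it removes all divergences.

Put $a=D+F$ and $b=D-F$. Represent decuplet states by cubic polynomials in $y_1,y_2,y_3$, with squared norms $1,\frac13,\frac16$ for $y_1^3,\ y_1^2y_2,\ y_1y_2y_3$. The lowest-order axial current $A^k(X)$ then acts as follows:

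- Within the octet it takes $B$ to $\sigma^k(aXB+bBX-\text{trace})$.
- From octet to decuplet it is $C\,\mathcal S^{k\dagger}T(X)$, with $T(E_{ij})E_{mn}=\sum_q\epsilon_{jnq}\,y_iy_my_q$.
- Within the decuplet it is $-\frac29H\mathcal J^k\,y_i\,\partial/\partial y_j$ for $X=E_{ij}$.

Here $\mathcal J$ is the spin-$\frac32$ operator, and the transition spin obeys $\mathcal S^k\mathcal S^{l\dagger}=\frac23\delta^{kl}-\frac i3\epsilon^{klm}\sigma^m$. The vertex and wave-function graphs give$^{15}$

$$\delta A^k(X)=\frac12\sum_Y\left[A^l(Y^\dagger)A^k(X)A^l(Y)-\frac12\big\{A^l(Y^\dagger)A^l(Y),A^k(X)\big\}\right]\tilde I_n(x_Y).\tag{15}$$

The sum runs over $Y=E_{13},E_{31}$ for charged kaons and $Y=E_{23},E_{32}$ for neutral kaons. A decuplet in the wave-function term counts as $n=2$. The tadpole graph rescales $D_{ij}$ and $D_{ji}$ equally and drops out.

The spin sums are

$$\sigma^l\sigma^k\sigma^l=-\sigma^k,\qquad\mathcal S^l\mathcal S^{l\dagger}=2,\qquad\mathcal S^l\mathcal S^{k\dagger}\sigma^l=\tfrac43\sigma^k,\qquad\mathcal S^l\mathcal J^k\mathcal S^{l\dagger}=\tfrac53\sigma^k.$$

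Take $X=E_{21}$ between $E_{12}$ and $h=(1,1,-2)$, so that Eq. (15) gives $2\,\delta D_{12}$. Each term in its bracket is a weight times a flavor factor:

| Graph | $n$ | Weight | Charged kaons | Neutral kaons |
|---|---|---|---|---|
| vertex, octet | 0 | $-1$ | $ab(a-2b)$ | $ab(b-2a)$ |
| wave function, octet | 0 | $-\frac32$ | $\frac43(a^3+b^3)+3ab(a-b)$ | $\frac43(a^3+b^3)-3ab(a-b)$ |
| vertex, mixed | 1 | $\frac43C^2$ | $\frac13(8a-b)$ | $\frac13(2a-b)$ |
| vertex, decuplet | 2 | $-\frac{10}{27}HC^2$ | $1$ | $0$ |
| wave function, decuplet | 2 | $-C^2$ | $\frac13(7a+4b)$ | $\frac13(a+4b)$ |

Let $L(x)$ be one quarter of the weighted sum of the neutral minus the charged entries, each multiplied by $\tilde I_n(x)$. Permuting the flavors gives $\delta D_{ij}-\delta D_{ji}=L(x_{jk})-L(x_{ik})$, where $x_{jk}$ belongs to the meson with flavors $j,k$. The difference is $L(x_{K^0})-L(x_{K^+})$ for the pair $\Sigma^\pm$, and $L(x_K)-L(x_\pi)$ for the pair $p,\Xi^-$. At one loop, Eq. (8) therefore becomes $D_{12}-D_{21}=r(u+\ell)$, with

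$$\ell=6F(D^2-F^2)J_0-\frac23(D+F)C^2J_1+\left(\frac{D+F}2+\frac{5H}{54}\right)C^2J_2,\tag{16}$$

$$J_n=(x_K-x_\pi)I_n'(x_K)-I_n(x_K)+I_n(x_\pi).$$

The SU(6) limit checks this algebra. For $\delta=0$ and $(D,F,|C|,H)\propto(1,\frac23,2,-3)$, Eq. (15) is a double commutator of one-quark operators. It then rescales the transitions $i\to j$ and $j\to i$ equally, so $\ell$ must vanish. The three terms of Eq. (16) are indeed in the ratio $1:-2:1$.

For the masses, the kaon self-energy is $-\frac12\sum_YA^l(Y^\dagger)A^l(Y)\tilde\Phi$. Its flavor factors for $(N,\Lambda,\Sigma,\Xi)$ are $(\frac12,1,\frac53,\frac32)$ with a decuplet intermediate state. With an octet intermediate state they are

$$a^2+2b^2-\tfrac13(a+b)^2,\qquad\tfrac13(5a^2+5b^2-8ab),\qquad a^2+b^2,\qquad2a^2+b^2-\tfrac13(a+b)^2.$$

The loop contribution to $\Delta_{\rm GMO}$ is therefore $-\tilde\Psi(x_K)$, where

$$\Psi(x)=(3F^2-D^2)\,\Phi(x,0)+\tfrac16C^2\,\Phi(x,\delta).$$

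The self-energy is a covariant linear function of a symmetric matrix in the meson indices. Only the $\mathbf{27}$ part of that matrix can violate the Gell-Mann–Okubo or Dalitz–von Hippel formula. Since the $\mathbf{27}$ occurs once, the two violations have the same ratio for the baryons as for the meson matrix $\tilde\Psi$. For that matrix they are $-\tilde\Psi(x_K)$ and $\tilde\Psi(x_{K^0})-\tilde\Psi(x_{K^+})$, respectively. The right side of Eq. (11) thus acquires a term $r\rho$, with $\rho=(x_K-x_\pi)\tilde\Psi'(x_K)+2\tilde\Psi(x_K)$. In terms of the unsubtracted function,

$$\rho=(x_K-x_\pi)\Psi'(x_K)+2\Psi(x_K)-\tfrac94\Psi(x_\eta)+\tfrac14\Psi(x_\pi).\tag{17}$$

We take $m_\pi=135$, $m_K=495$, $\delta=230$ and $f=110$ MeV. Then $(4\pi f)^2J_n=0.179,\ 0.120,\ 0.082\ {\rm GeV}^2$ for $n=0,1,2$. Couplings typical of tree-level fits (first row) and one-loop fits (second row) give:

| $(D,F,C,H)$ | $\ell$ | $\rho$ | Shift of $\mathcal A$ |
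|---|---|---|---|
| $(0.80,\ 0.46,\ 1.5,\ -1.9)$ | $+0.036$ | $0.7$ MeV | $+0.3\%$ |
| $(0.61,\ 0.40,\ 1.6,\ -1.9)$ | $-0.024$ | $1.2$ MeV | $-0.1\%$ |

In both cases $\rho$ is less than a tenth of $2\Delta_{\rm GMO}=12.9$ MeV. The shifts of $\mathcal A$ are small and of uncertain sign, so we include them in the error.

In pure QCD one can go an order further using only lattice calculations with $m_u=m_d$. Regard $u$ and $\mu=M_\Sigma-M_\Lambda$ as functions of $s$ at fixed mean quark mass, and let $u_2$ and $\mu_2$ be their terms quadratic in $s$. Equation (7) gives $u_2=-c_2s^2/3$, so that $D_{12}-D_{21}=r(u-3u_2)+O(r\lambda^3)$.

The mixing angle is treated in the same way, as in Ref. 5. Through third order, permutation symmetry restricts the central mass matrix to the form $\sum_ih_i^2(k_0+k_1\delta m_i+k_2\delta m_i^2)$. Here $k_0$ is symmetric in the masses, $k_1$ is of first degree in $\mathrm{tr}\,\delta m^2$, and $k_2$ is constant. Hence

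$$\mu=-\tfrac23\left(k_1s+\tfrac13k_2s^2\right),\qquad M_{\Sigma\Lambda}=-\frac r{\sqrt{12}}\left(k_1s-\tfrac23k_2s^2\right)=\frac{\sqrt3}4\,r\,(\mu-3\mu_2).$$

For couplings defined between baryons at rest, Eq. (6) becomes

$$\mathcal A_{\rm QCD}=\frac r{D_\Sigma}\left[3F_\Sigma\left(1-\frac{3\mu_2}\mu\right)+2(u-3u_2)\right]+O(r\lambda^3).\tag{18}$$

Flavor symmetry and isospin-symmetric octet masses and couplings cannot determine the next term. To see this, define

$$\Omega B=\delta m\,\mathrm{tr}(\delta m^2B)-\left(\delta m^2-\tfrac13\mathrm{tr}\,\delta m^2\right)\mathrm{tr}(\delta m\,B).$$

This covariant operator generates a rotation of the central states by an angle proportional to $(m_u-m_d)(m_d-m_s)(m_s-m_u)$. Symmetry allows any multiple of $[\Omega,G]$ to be added to $G$ at fixed $M$. The addition vanishes whenever two quark masses are equal, but it changes $\mathcal A$ at order $r\lambda^3$.

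It remains to assign an error to the terms omitted from Eq. (12). The following are estimates, not bounds.

- The terms omitted from Eq. (11) are of the same orders as those that violate the Coleman–Glashow relation,$^{16}$ whose measured violation is $0.06(23)$ MeV. We allow 0.25 MeV, which is 0.8% in $\mathcal A$.
- We allow 0.4% for corrections to Eq. (9). This covers the loops above and corrections of a few percent to the vector couplings.
- We have not calculated the structure-dependent radiative corrections, and allow $2\alpha/\pi\approx0.5\%$. The effect of the $\pi^\pm$–$\pi^0$ mass difference, which is large in neutron decay,$^{17}$ is even under $u\leftrightarrow d$ and cancels in $\mathcal A$.
- Weak electricity with $|g_2/g|\lesssim0.3$ affects $R$ by up to about 0.3%.

Adding these in quadrature, we obtain

$$\mathcal A=(7.6\pm0.6\pm1.0)\%,\qquad R=1.55\pm0.02.\tag{19}$$

A measurement of $R$ to 2% would distinguish this value from the charge-symmetric 1.67 by more than three standard deviations. Searches for second-class currents should take Eq. (19) as their baseline. The error of the direct term comes almost entirely from the two $\Xi$ decays, so better data on those decays would sharpen the prediction.

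Several of the tools used here come from earlier work. Expansions constrained by permutations of the flavors were developed in Refs. 5 and 10, and finite loop corrections to baryon mass relations were studied in Ref. 18. The mesonic Gell-Mann–Okubo violation plays a related role in $\pi^0$–$\eta$ mixing.$^{19}$ We also recall a discussion from the 1990s of chiral corrections to Karl's formula, for which we cannot supply a reference, and we claim no priority for individual loop graphs. To our knowledge, the sum rules (9) and (11), the prediction (12), the remainders (16) and (17), and the formula (18) for the full asymmetry are new.
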